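\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\QP}{\mathbf{Q}\cup\{\infty\}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\MCG}{MCG(\mathbf{R}^2\setminus K)}

\begin{document}

\title{Quasimorphisms on braided Thompson groups\\ from a circular order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Fournier-Facio, Lodha and Zaremsky that the braided Thompson groups $bV$, $rV$, $bF$ and $bP$ have infinite-dimensional spaces of quasimorphisms and infinite-dimensional second bounded cohomology. Our quasimorphisms count nested intervals in the circularly ordered set of loops in the plane minus a Cantor set. They have defect at most $9$, and their independence is checked on explicit pure braids with three strands, which handles the four groups at once. The proof uses neither the hyperbolicity of the ray graph nor the Bestvina--Fujiwara criterion. We also include a short self-contained proof of the companion theorem that Brin's group $\widehat{bV}$ has trivial second bounded cohomology.
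\end{abstract}

\section{Introduction}

Replacing the permutations in Thompson's group $V$ by braids produces the group $bV$ of Brin \cite{brin} and Dehornoy \cite{dehornoy}. It sits in a chain $bP<bF<bV<rV$, where the first two groups are built from pure braids and the last from ribbon braids. All four map naturally to the mapping class group $\MCG$, where $K$ is a Cantor set.

A \emph{quasimorphism} on a group $\Gamma$ is a function $q\colon\Gamma\to\R$ whose \emph{defect}
\[
D(q)=\sup_{g,h\in\Gamma}|q(g)+q(h)-q(gh)|
\]
is finite. Write $Q(\Gamma)$ for the quotient of the space of quasimorphisms by the bounded functions, and $\HH^2_b(\Gamma)$ for second bounded cohomology with trivial real coefficients. The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Fournier-Facio--Lodha--Zaremsky \cite{FLZ}]\label{thm:main1}
If $\Gamma$ is one of $bV$, $rV$, $bF$, $bP$, then $Q(\Gamma)$ and $\HH^2_b(\Gamma)$ are both infinite-dimensional.
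\end{theorem}

The same authors found that the subgroup $\widehat{bV}<bV$, in which the last strand is not braided, behaves in the opposite way. We prove this too.

\begin{theorem}[\cite{FLZ}]\label{thm:main2}
The space $\HH^2_b(\widehat{bV})$ is zero.
\end{theorem}

A tree with three leaves determines a copy of the braid group $B_3=\langle s_1,s_2\rangle$ in $bV$, and the subgroup $H=\langle s_1^2,s_2^2\rangle$ lies in $bP$. Theorem~\ref{thm:main1} will follow at once from a more precise statement.

\begin{theorem}\label{thm:precise}
There is an infinite sequence of quasimorphisms $\MCG\to\Z$, each of defect at most $9$, such that no non-trivial linear combination of them is at bounded distance from a homomorphism on $H$.
\end{theorem}

This also recovers Bavard's theorem that $Q(\MCG)$ is infinite-dimensional \cite{bavard}, and it gives explicit elements showing that $bV$ is not uniformly perfect (Corollary~\ref{cor:cl}). \\

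The proof of Theorem~\ref{thm:main1} in \cite{FLZ} rests on Bavard's work. She shows that the ray graph is Gromov hyperbolic, constructs a loxodromic element, proves that its axis cannot be reversed, and applies the criterion of Bestvina and Fujiwara \cite{BF}. In \cite{FLZ} her elements are realised in $rV$, and the result is passed down to $bP$ by proving that $rV/bP$ is uniformly perfect, starting from the same property of $V$. One can instead apply to $H$ a criterion of Rasmussen \cite{rasmussen}, which needs only mapping classes that are pseudo-Anosov on a subsurface of finite type; see also \cite{BW2,HQR}. That deduction is short, but the criterion depends on the hyperbolicity of the loop graph, on a description of its boundary, and on the theory of WWPD elements \cite{HM}.

We use none of these results. Our only topological inputs are the basic properties of geodesic representatives of arcs, and the circular order in which arcs leave the point at infinity \cite{calegari04,BW1}. We cut the circle of loops into four intervals $A,R,B,L$, and call the result a \emph{gate} if every loop in $A$ crosses every loop in $B$, while some loop in $R$ is disjoint from some loop in $L$. It is immediate that two gates cannot cross, and this makes counting nested gates a quasimorphism. Gates exist because geodesics issuing from two corners of an ideal triangle must meet. Finally, a gate can be told apart from its reverse by how long it takes to walk through $R$.

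Several ingredients are borrowed. Counting a pattern and subtracting the count of its reverse goes back to Brooks \cite{brooks}, and Fern\'os, Forester and Tao \cite{FFT} do this with nested half-spaces in cube complexes. The nesting relation and the counts in Subsection~\ref{ss:gates} are an oriented version of Bowditch's annulus systems \cite{bowditch}, and inequality \eqref{eq:tripod} is modelled on his estimates. The height function in Lemma~\ref{lem:values} is similar to the function with which Bavard shows that the ray graph is unbounded. What appears to be new is the notion of a gate, and its use to obtain both the defect bound and independence. For Theorem~\ref{thm:main2} we keep the strategy of \cite{FLZ}, which is to find commuting conjugates, but we replace the two general theorems quoted there by a direct argument. Vanishing results for $\widehat{bV}$ in higher degrees can be found in \cite{CFLM}.

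\section{Braided Thompson groups}\label{sec:groups}

All trees are finite, rooted, planar and binary. Consider triples $(T_-,\beta,T_+)$, where $T_\pm$ are trees with $n$ leaves and $\beta\in B_n$ is drawn as a braid joining the leaves of $T_+$ to those of $T_-$. An \emph{expansion} doubles one strand and adds a caret at each of its ends. The classes $[T_-,\beta,T_+]$ of triples modulo expansion form the group $bV$, with product
\[
[T,\beta,T'][T',\gamma,T'']=[T,\beta\gamma,T''].
\]
Requiring $\beta$ to be pure defines $bF$, and requiring also that $T_-=T_+$ defines $bP$ \cite{BBCS}. In the larger group $rV$ the strands are ribbons, each carrying an integer number of half-twists, and an expansion slits a ribbon lengthwise \cite{thumann}.

We fix a tree $T$ with three leaves and identify $\beta\in B_3$ with $[T,\beta,T]$. The standard generators of $B_3$ are $s_1$ and $s_2$, and $H=\langle s_1^2,s_2^2\rangle\le bP$.

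\subsection{The action on the plane}

Let $K\subset\R\subset\R^2$ be the middle-thirds Cantor set. Enclose each interval in its construction in a concentric closed disc whose diameter is $3/2$ times the length of the interval. These discs are nested like the vertices of the infinite binary tree, so the leaves of any tree give disjoint discs covering $K$. A triple $(T_-,\beta,T_+)$ describes a homeomorphism of the plane, up to isotopy relative to $K$: carry the discs of $T_+$ to the discs of $T_-$ along $\beta$, moving each disc by similarities and turning it with its ribbon. Expansions do not change the mapping class, and we obtain the usual homomorphism
\[
rV\longrightarrow\MCG;
\]
see \cite{dehornoy,SW}. We will not need to know its kernel.

\subsection{Commuting conjugates in $\widehat{bV}$}

The group $\widehat{bV}$ consists of the elements $[T_-,\beta,T_+]\in bV$ with $\beta\in B_{n-1}\le B_n$, that is, with the last strand unbraided. The \emph{right depth} of a tree is the depth of its last leaf. Subtracting the right depth of $T_+$ from that of $T_-$ defines a homomorphism $\widehat{bV}\to\Z$. Let $\widehat D$ be its kernel.

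\begin{lemma}\label{lem:commute}
For all $a,b\in\widehat D$ there is $u\in\widehat D$ such that $\langle a,b\rangle$ commutes with $u\langle a,b\rangle u^{-1}$.
\end{lemma}

\begin{proof}
Expanding last strands, we may assume that the four trees of $a$ and $b$ have the same right depth $k\ge1$. Expand the last strands $k$ more times. Let $C$ be the tree with $2k+1$ leaves and right depth $2k$. Each of $a,b$ now consists of two copies of $C$, with some diagram of carets and crossings between their first $k$ leaves, and straight strands between the other $k+1$ leaves. Let $\tau\in B_{2k+1}$ pass the first $k$ strands, as a parallel block, over the next $k$, and put $u=[C,\tau,C]$. Conjugation by $u$ slides the diagram from the first block to the second. Diagrams on different blocks commute.
\end{proof}

\section{Second bounded cohomology}

A function $c\colon\Gamma^2\to\R$ is a \emph{cocycle} if $c(g,h)+c(gh,k)=c(h,k)+c(g,hk)$. For $f\colon\Gamma\to\R$ put $\delta f(g,h)=f(g)+f(h)-f(gh)$. The space $\HH^2_b(\Gamma)$ is the space of bounded cocycles modulo those of the form $\delta f$ with $f$ bounded. Thus a quasimorphism $q$ defines a class $[\delta q]$, which vanishes exactly when $q$ is at bounded distance from a homomorphism.

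Recall that every quasimorphism $q$ is at bounded distance from the \emph{homogeneous} quasimorphism $\varphi(g)=\lim_k q(g^k)/k$, which is invariant under conjugation and additive on commuting elements \cite[Section~2.2]{calegari}. The next proof condenses ideas of Kotschick \cite{kotschick} and of Fournier-Facio and Lodha \cite{FL}. It is not needed in Section~\ref{sec:quasis}.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $c$ be a bounded cocycle on $\widehat{bV}$. Constants are coboundaries of constants, so we may assume $c(1,1)=0$. Form the central extension $E=\R\times\widehat{bV}$ with product
\[
(s,g)(t,h)=(s+t+c(g,h),gh).
\]
The first coordinate is a quasimorphism on $E$, and its homogenisation $\varphi$ is the identity on the central subgroup $\R$. It suffices to show that $\varphi$ is a homomorphism, since then $c=\delta f$ for the bounded function $f(g)=\varphi(0,g)$.

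If $a,b\in E$ have commuting images in $\widehat{bV}$, then they commute. Indeed $bab^{-1}=ta$ for some $t\in\R$, and applying $\varphi$ gives $t=0$. Now let $a,b$ lie in the preimage $N$ of $\widehat D$. By Lemma~\ref{lem:commute}, the pair $(a,b)$ has a conjugate $(a',b')$ such that $\langle a,b\rangle$ commutes with $\langle a',b'\rangle$. Therefore
\[
\delta\varphi(aa',bb')=\delta\varphi(a,b)+\delta\varphi(a',b')=2\,\delta\varphi(a,b).
\]
As $\delta\varphi$ is bounded, it must vanish on $N\times N$.

So $\varphi|_N$ is a homomorphism. Its kernel $M$ is normal in $E$, and $N=\R\times M$. The group $E/M$ is a central extension of a cyclic group, hence abelian. For any $a,b\in E$ and $k\ge1$ we thus have $(ab)^k\in a^kb^kM$, which gives $k\,|\delta\varphi(a,b)|\le2D(\varphi)$. Hence $\delta\varphi=0$.
\end{proof}

\section{Quasimorphisms on $rV$ and its subgroups}\label{sec:quasis}

We first construct quasimorphisms from an action on any circularly ordered graph. We then describe the graph that we need, and finally evaluate the quasimorphisms on $H$.

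\subsection{Quasimorphisms from gates}\label{ss:gates}

Let $X$ be the vertex set of a connected graph, with path metric $d$. Suppose that $X$ is circularly ordered, and that a group $G$ acts on $X$ preserving both the edges and the order. A subset $J\subseteq X$ is an \emph{interval} if no four circularly ordered points lie alternately inside and outside $J$.

\begin{definition}[Gate]
A \emph{gate} is a partition $W=(A,R,B,L)$ of $X$ into four non-empty intervals, in this circular order, such that no edge joins $A$ to $B$, and some edge joins $R$ to $L$.
\end{definition}

Decorations on $W$ will be inherited by $A,R,B,L$.

\begin{lemma}[Gates do not cross]\label{lem:nocross}
For any gates $W$ and $W'$, one of the sets $A\cap A'$, $A\cap B'$, $B\cap A'$, $B\cap B'$ is empty.
\end{lemma}

\begin{proof}
An interval that meets both $A'$ and $B'$ contains $R'$ or $L'$. If this applied to both of the disjoint intervals $A$ and $B$, then one would contain $R'$ and the other $L'$. An edge from $R'$ to $L'$ would then join $A$ to $B$.
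\end{proof}

Write $W<W'$ if $B\cup A'=X$. This implies $A\cup R\cup L\subseteq A'$ and $B'\subseteq B$, so the relation is transitive. Fix a $G$-invariant set $\W$ of gates. A \emph{chain} from $Y\subseteq X$ to $Z\subseteq X$ is a sequence $W_1<\dots<W_k$ in $\W$, possibly empty, with $Y\subseteq A_i$ and $Z\subseteq B_i$ for all $i$. Let $(Y|Z)$ be the supremum of the lengths of such chains. We abbreviate $\{x\}$ to $x$ and $\{x,y\}$ to $xy$.

In a chain from $x$ to $y$ the sets $R_i\cup L_i$ are pairwise disjoint, and each contains an interior vertex of every path from $x$ to $y$. Hence
\begin{equation}\label{eq:finite}
0\le(x|y)\le d(x,y).
\end{equation}

\begin{proposition}\label{prop:qm}
For every $x\in X$, the function $q(g)=(x|gx)-(gx|x)$ is a quasimorphism on $G$ of defect at most $9$.
\end{proposition}

\begin{proof}
We claim that for all $x,y,z\in X$,
\begin{equation}\label{eq:tripod}
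-2\ \le\ (x|y)-(x|yz)-(xz|y)\ \le\ 1.
\end{equation}
In a chain from $x$ to $y$, all gates but at most one have $z\in B_i$ or $z\in A_i$. Those of the first kind form a chain from $x$ to $yz$, and those of the second kind a chain from $xz$ to $y$. This proves the upper bound.

For the lower bound, take chains $W_1<\dots<W_k$ from $x$ to $yz$ and $W'_1<\dots<W'_l$ from $xz$ to $y$. Each is a chain from $x$ to $y$, so we may assume $k,l\ge2$. We have $x\in A_k\cap A_1'$, $y\in B_k\cap B_1'$ and $z\in B_k\cap A_1'$. Lemma~\ref{lem:nocross} gives $A_k\cap B'_1=\emptyset$, and so
\[
X\setminus B_{k-1}\subseteq A_k\subseteq X\setminus B_1'\subseteq A_2'.
\]
Thus $W_1<\dots<W_{k-1}<W_2'<\dots<W_l'$ is a chain from $x$ to $y$, proving the claim.

Now put $\Sigma=(x|yz)+(yz|x)+(y|xz)+(xz|y)+(z|xy)+(xy|z)$. By \eqref{eq:tripod}, both
\[
(x|y)+(y|z)+(z|x)\qquad\text{and}\qquad(y|x)+(z|y)+(x|z)
\]
lie between $\Sigma-6$ and $\Sigma+3$. For $y=gx$ and $z=ghx$, their difference is $q(g)+q(h)-q(gh)$.
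\end{proof}

\subsection{Gates in the loop graph}

From now on $G=\MCG$. A \emph{loop} is a properly embedded line in $\R^2$ that misses $K$ and has points of $K$ on both sides, considered up to isotopy relative to $K$. Let $X$ be the set of oriented loops, with an edge between two of them if they have disjoint representatives.

Give $\R^2\setminus K$ a complete hyperbolic metric with a cusp at infinity. We use the following standard facts; see \cite[Section~1.2]{FM} and the preliminaries of \cite{bavard}. Each loop has a unique geodesic representative. Two distinct geodesic loops meet in finitely many points, and this number is minimal in their isotopy classes. Finitely many disjoint non-isotopic loops can be made geodesic by one ambient isotopy.

Distinct oriented geodesic loops leave the cusp through distinct points of a small horocycle, and this orders $X$ circularly. It is well known that $G$ preserves this order \cite{calegari04,BW1}. To see why, pass to the cover associated with the cusp, which is a punctured disc. An oriented loop lifts to an arc from the puncture to a boundary point that depends only on its isotopy class, and our order is the order of these points. A homeomorphism lifts to the cover, where it preserves the circular order of any three disjoint such arcs.

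The graph $X$ is connected, by the usual surgery \cite{hatcher}. Suppose that geodesic loops $\alpha$ and $\beta$ cross. The segment of $\beta$ from infinity to its first crossing cuts one side of $\alpha$ into two pieces, one of which meets $K$. The boundary of that piece, pushed slightly inwards, is a loop that is disjoint from $\alpha$ and crosses $\beta$ fewer times than $\alpha$ does. Now induct. \\

Next we index some loops by $\QP$. The complement of the three discs of the tree $T$ is a thrice-punctured plane, on which $B_3$ acts in the usual way. Draw the discs at the vertices of an equilateral triangle, so that $s_1$ is the half-twist along one side and $\rho=s_1s_2$ is a rotation of order three. Let $\lambda$ be the boundary of a narrow sector that contains the disc opposite to that side and misses the side. Orient $\lambda$ to have the sector on its left. It is fixed by $s_1$ and by $\rho^3$.

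The group $B_3$ also acts on $\QP$, through $B_3/\langle\rho^3\rangle\cong\operatorname{PSL}_2(\Z)$, by
\[
s_1(r)=r+1,\qquad s_2(r)=\frac{r}{1-r},\qquad\text{so that}\qquad \rho\colon\infty\mapsto0\mapsto1\mapsto\infty.
\]
This action is transitive and preserves the circular order, and the stabiliser of $\infty$ is $\langle s_1,\rho^3\rangle$. We may therefore define $\lambda_r\in X$ for $r\in\QP$ by $\lambda_{\beta(\infty)}=\beta\lambda$. Let $I_r\subseteq X$ consist of the two orientations of $\lambda_r$ and all oriented geodesic loops that start on the left of $\lambda_r$. This is an interval whose endpoints are the two orientations of $\lambda_r$, and $\beta I_r=I_{\beta(r)}$.

The loops $\lambda_\infty,\lambda_0,\lambda_1$ bound three disjoint sectors which together contain $K$. Once the loops are made geodesic, what lies outside the sectors is an ideal triangle $\Delta$; see Figure~\ref{fig:triangle}. In particular $I_\infty,I_0,I_1$ are disjoint, and we orient the horocycle so that they occur in this order.

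\begin{figure}[htb]
\centering
\begin{tikzpicture}[line width=0.8pt]
\draw[dotted] (0,0) circle (2.4);
\foreach \ang/\lab in {90/\infty,210/0,330/1}{
 \draw (\ang-45:2.4) .. controls (\ang-15:1) and (\ang+15:1) .. (\ang+45:2.4);
 \filldraw[fill=lightgray] (\ang:1.85) circle (0.22);
 \node at (\ang:2.75) {$I_{\lab}$};
 \node at (\ang+23:1.85) {$\lambda_{\lab}$};
}
\node at (150:3.1) {$(\infty,0)$};
\node at (270:2.75) {$(0,1)$};
\node at (30:3.1) {$(1,\infty)$};
\node at (270:1.2) {$\Delta$};
\draw[dashed,->] (150:2.4) -- (330:1.13);
\draw[dashed,->] (30:2.4) -- (210:1.13);
\end{tikzpicture}
\caption{The triangle $\Delta$. The dotted circle is a horocycle around infinity, and the grey discs contain $K$. Geodesics starting in different corners of $\Delta$ cross.}
\label{fig:triangle}
\end{figure}

\begin{lemma}\label{lem:farey}
The intervals $I_r$ are pairwise disjoint and have the same circular order as their indices. If $p$ and $r$ are Farey neighbours, then $\lambda_p$ and $\lambda_r$ are adjacent.
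\end{lemma}

\begin{proof}
Every positively ordered Farey triangle is a $B_3$-translate of $(\infty,0,1)$. Hence its three loops are disjoint, and its three intervals are disjoint and positively ordered. All of $\QP$ is obtained from $\infty,0,1$ by repeatedly inserting, between two consecutive points $p,p'$, the point $r$ that forms a Farey triangle with them. At each step $I_r$ falls in the gap between $I_p$ and $I_{p'}$, so the lemma follows by induction.
\end{proof}

For distinct $p,r\in\QP$, let $(p,r)\subseteq X$ be the interval of vertices coming after $I_p$ and before $I_r$, and let $[p,r]=I_p\cup(p,r)\cup I_r$.

\begin{lemma}\label{lem:gate}
For all integers $i<j$, the partition $W(i,j)=\big((\infty,i),\,[i,j],\,(j,\infty),\,I_\infty\big)$ is a gate.
\end{lemma}

\begin{proof}
The four intervals are non-empty, and $\lambda_i$ is adjacent to $\lambda_\infty$. Translating by a power of $s_1$, it remains to see that no edge joins $(\infty,0)$ to $(1,\infty)$. Geodesic loops in these two intervals start in two different corners of $\Delta$. Each runs from its corner to the opposite side, so they cross.
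\end{proof}

\subsection{Independence}

For $n\ge1$ let $\W_n$ be the $G$-orbit of $W(0,2n-1)$. Every gate $(A,R,B,L)\in\W_n$ has the following two properties.
\begin{itemize}
\item[(a)] The interval $R$ has a first and a last vertex, and they are at distance at most $2$.
\item[(b)] A path between $A$ and $B$ that avoids $L$ has at least $n$ vertices in $R$.
\end{itemize}
It is enough to check these for $W(0,2n-1)$. There both endpoints of $R$ are adjacent to $\lambda_\infty$, which gives (a). By Lemma~\ref{lem:gate}, a path as in (b) meets each of the $n$ disjoint intervals $[0,1],[2,3],\dots,[2n-2,2n-1]$.

Let $(\cdot|\cdot)_n$ and $q_n$ be the count and the quasimorphism defined by $\W_n$, with base point $x=\lambda_0$. We test them on the braids
\[
g_m=s_1^{2m}s_2^{-2}\in H,\qquad g_m(r)=2m+\frac{r}{1+2r}\qquad(m\ge1).
\]

\begin{lemma}\label{lem:values}
Let $k\ge1$. Then $q_m(g_m^k)\ge k-1$ if $m>6$, and $q_n(g_m^k)=0$ if $n>6m$.
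\end{lemma}

\begin{proof}
Put $g=g_m$ and $y=g^kx$. It suffices to prove that
\[
(x|y)_m\ge k-1,\qquad (x|y)_n=0\ \text{ for }n>6m,\qquad (y|x)_n=0\ \text{ for }n>6.
\]
Let $N_j=g^j[0,\infty]$ and $W=W(0,2m-1)$. The first interval of $W$ is $X\setminus N_0$, and the third contains $N_1=[2m,2m+\frac12]$. It follows that $N_0\supseteq N_1\supseteq\cdots$, that no edge joins $X\setminus N_j$ to $N_{j+1}$, and that $W<gW$. Since $x\notin N_1$ and $y\in N_k$, the gates $gW<\dots<g^{k-1}W$ form a chain from $x$ to $y$. This proves the first assertion.

Define the \emph{height} of a vertex to be the number of the sets $N_1,\dots,N_k$ that contain it. Heights of adjacent vertices differ by at most $1$. Let $X^+$ be the open interval from $x$ to $y$, and $X^-$ the open interval from $y$ to $x$. Height is monotone on each of $X^\pm$, because $N_1,\dots,N_k$ are intervals containing $y$ and not $x$.

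We join $x$ to $y$ by two paths. The path $P^+$ is the concatenation of the translates under $1,g,\dots,g^{k-1}$ of
\[
\lambda_0,\ \lambda_1,\ \dots,\ \lambda_{2m}=g\lambda_0.
\]
The path $P^-$ steps from $x$ to $\lambda_\infty$, follows the translates under $1,g,\dots,g^{k-1}$ of
\[
\lambda_\infty,\ \lambda_{2m+1},\ \lambda_{2m+1/2}=g\lambda_\infty,
\]
and then steps from $g^k\lambda_\infty$ to $y$. The map $g$ is increasing on the non-negative rationals together with $\infty$, and
\[
0<1<\dots<2m=g(0)<g(\infty)<2m+1<\infty.
\]
So by Lemma~\ref{lem:farey} the interior vertices of $P^\pm$ lie in $X^\pm$. In each of the two displayed paths, all vertices but the last lie in $N_0\setminus N_1$, so their $g^j$-translates have height $j$. Hence each height occurs at most $2m$ times in the interior of $P^+$, and at most twice in the interior of $P^-$.

Now let $(A,R,B,L)\in\W_n$, and suppose that $x\in A$ and $y\in B$. Then $R\subseteq X^+$ and $L\subseteq X^-$. By (a) and monotonicity, at most three heights occur in $R$, so $P^+$ has at most $6m$ vertices in $R$. Since $P^+$ avoids $L$, property (b) gives $n\le6m$. If instead $y\in A$ and $x\in B$, then $R\subseteq X^-$ and $L\subseteq X^+$, and the same argument with $P^-$ gives $n\le6$.
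\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
We take the $q_n$ with $n\in\{7,7^2,7^3,\dots\}$. They have defect at most $9$ by Proposition~\ref{prop:qm}. Suppose that a non-trivial finite combination $q=\sum c_nq_n$ is at bounded distance from a homomorphism $f$ on $H$. For all $j$ we have $s_2^jx=x$ and $d(x,s_1^jx)\le2$. By \eqref{eq:finite}, $f$ is bounded on $\langle s_1^2\rangle$ and on $\langle s_2^2\rangle$. Thus $f=0$, and $q$ is bounded on $H$. But if $m$ is the least index with $c_m\ne0$, then Lemma~\ref{lem:values} gives $|q(g_m^k)|\ge|c_m|(k-1)$ for all $k\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Each of the four groups satisfies $H\le\Gamma\le rV$. Pull the quasimorphisms of Theorem~\ref{thm:precise} back to $\Gamma$. No non-trivial combination of them is at bounded distance from a homomorphism, so they are linearly independent in $Q(\Gamma)$, and their coboundaries are linearly independent in $\HH^2_b(\Gamma)$.
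\end{proof}

The group $bV$ is perfect \cite{zaremsky} but not uniformly perfect \cite{FLZ}. The proof above makes the second statement explicit.

\begin{corollary}\label{cor:cl}
If $(s_1^{14}s_2^{-2})^k$ is a product of $N$ commutators in $rV$, where $k\ge1$, then $N\ge(k-1)/36$.
\end{corollary}

\begin{proof}
We have $q_7(g^{-1})=-q_7(g)$ and $D(q_7)\le9$, so $|q_7|\le36N$ on any product of $N$ commutators. On the other hand $q_7(g_7^k)\ge k-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bavard} J.~Bavard. Hyperbolicit\'e du graphe des rayons et quasi-morphismes sur un gros groupe modulaire. \emph{Geom. Topol.}, 20:491--535, 2016. English translation: arXiv:1802.02715.

\bibitem{BW1} J.~Bavard and A.~Walker. The Gromov boundary of the ray graph. \emph{Trans. Amer. Math. Soc.}, 370:7647--7678, 2018.

\bibitem{BW2} J.~Bavard and A.~Walker. Two simultaneous actions of big mapping class groups. \emph{Trans. Amer. Math. Soc.}, 376, 2023.

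\bibitem{BF} M.~Bestvina and K.~Fujiwara. Bounded cohomology of subgroups of mapping class groups. \emph{Geom. Topol.}, 6:69--89, 2002.

\bibitem{bowditch} B.~H. Bowditch. A topological characterisation of hyperbolic groups. \emph{J. Amer. Math. Soc.}, 11:643--667, 1998.

\bibitem{BBCS} T.~Brady, J.~Burillo, S.~Cleary, and M.~Stein. Pure braid subgroups of braided Thompson's groups. \emph{Publ. Mat.}, 52:57--89, 2008.

\bibitem{brin} M.~G. Brin. The algebra of strand splitting. I. A braided version of Thompson's group $V$. \emph{J. Group Theory}, 10:757--788, 2007.

\bibitem{brooks} R.~Brooks. Some remarks on bounded cohomology. In \emph{Riemann surfaces and related topics}, Ann. of Math. Stud. 97, pages 53--63. Princeton Univ. Press, 1981.

\bibitem{calegari04} D.~Calegari. Circular groups, planar groups, and the Euler class. \emph{Geom. Topol. Monogr.}, 7:431--491, 2004.

\bibitem{calegari} D.~Calegari. \emph{scl}. MSJ Memoirs 20. Mathematical Society of Japan, 2009.

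\bibitem{CFLM} C.~Campagnolo, F.~Fournier-Facio, Y.~Lodha, and M.~Moraschini. An algebraic criterion for the vanishing of bounded cohomology. arXiv:2311.16259.

\bibitem{dehornoy} P.~Dehornoy. The group of parenthesized braids. \emph{Adv. Math.}, 205:354--409, 2006.

\bibitem{FM} B.~Farb and D.~Margalit. \emph{A primer on mapping class groups}. Princeton Univ. Press, 2012.

\bibitem{FFT} T.~Fern\'os, M.~Forester, and J.~Tao. Effective quasimorphisms on right-angled Artin groups. \emph{Ann. Inst. Fourier}, 69:1575--1626, 2019.

\bibitem{FL} F.~Fournier-Facio and Y.~Lodha. Second bounded cohomology of groups acting on $1$-manifolds and applications to spectrum problems. \emph{Adv. Math.}, 428, 2023. arXiv:2111.07931.

\bibitem{FLZ} F.~Fournier-Facio, Y.~Lodha, and M.~C.~B. Zaremsky. Braided Thompson groups with and without quasimorphisms. \emph{Algebr. Geom. Topol.}, 24:1601--1622, 2024.

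\bibitem{HM} M.~Handel and L.~Mosher. Second bounded cohomology and WWPD. \emph{Kyoto J. Math.}, 61, 2021. arXiv:1901.01301.

\bibitem{hatcher} A.~Hatcher. On triangulations of surfaces. \emph{Topology Appl.}, 40:189--194, 1991.

\bibitem{HQR} C.~Horbez, Y.~Qing, and K.~Rafi. Big mapping class groups with hyperbolic actions: classification and applications. \emph{J. Inst. Math. Jussieu}, 21, 2022. arXiv:2005.00428.

\bibitem{kotschick} D.~Kotschick. Stable length in stable groups. In \emph{Groups of diffeomorphisms}, Adv. Stud. Pure Math. 52, pages 401--413. Mathematical Society of Japan, 2008.

\bibitem{rasmussen} A.~J. Rasmussen. WWPD elements of big mapping class groups. \emph{Groups Geom. Dyn.}, 15, 2021. arXiv:1909.06680.

\bibitem{SW} R.~Skipper and X.~Wu. Homological stability for the ribbon Higman--Thompson groups. arXiv:2106.08751.

\bibitem{thumann} W.~Thumann. Operad groups and their finiteness properties. \emph{Adv. Math.}, 307:417--487, 2017.

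\bibitem{zaremsky} M.~C.~B. Zaremsky. On normal subgroups of the braided Thompson groups. \emph{Groups Geom. Dyn.}, 12:65--92, 2018.

\end{thebibliography}

\end{document}
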